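\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{tho}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\n}{\nabla}
\newcommand{\OO}{\Omega}

\title{\bf\large A short proof of global existence for 2-D Navier--Stokes flow\\ in the half-plane with non-decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract} - Maremonti and Shimizu proved that the Navier--Stokes problem in the half-plane has a unique global regular solution for every $u_0\in L^\infty(\R^2_+)\cap J^p_0(\R^2_+)$, $2<p<\infty$. We give a simpler proof. The local solution is compared with the solution of one linear problem, whose drift is a truncation of the velocity. The truncation acts on a set of finite measure, so the difference has finite energy for every $p$. This replaces the chain of about $\log_2p$ linearized problems in the original proof. No Green function and no $L^\infty$-theory of the Stokes problem is needed.

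\medskip\noindent{\it Keywords}. Navier--Stokes equations, half-plane, non-decaying data, truncated drift}

\section{Introduction}
This note concerns the initial boundary value problem
\begin{equation}\label{NS}
\begin{aligned}
&u_t+u\cdot\n u+\n\pi_u=\Delta u,\quad \n\cdot u=0\quad\text{in }(0,T)\times\OO,\\
&u=0\ \text{ on }(0,T)\times\partial\OO,\qquad u=u_0\ \text{ on }\{0\}\times\OO,
\end{aligned}
\end{equation}
in $\OO:=\R^2_+=\{x_2>0\}$, for a bounded datum $u_0$ which need not decay at infinity.

In the whole plane, global existence for bounded data is due to Giga, Matsui and Sawada \cite{GMS}. Their argument uses the maximum principle for the vorticity, which gives no a priori bound when there is a no-slip boundary. In the half-space, local solutions with non-decaying data were constructed by Solonnikov \cite{So}, by Maremonti \cite{Ma}, and later by Maekawa, Miura and Prange \cite{MMP}. In plane exterior domains, global existence was proved by Maremonti and Shimizu \cite{MSe} for bounded data, and by Abe \cite{Ab} for bounded data with $\n u_0\in L^2$. Abe's result also holds in the half-plane.

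Subsequently, Maremonti and Shimizu \cite{MS} treated the half-plane under the assumption $\n u_0\in L^p$ for some $p\in(2,\infty)$. We know of no other proof of their theorem. The recent global results \cite{DG,TWW} in the half-plane concern a different class of data, whose vorticity is a finite measure. Our purpose is to give a short proof of the theorem of \cite{MS}.

We keep the spaces of that paper. Let $\mathscr C_0$ be the set of solenoidal fields in $C_0^\infty(\OO)$. Its completions in $L^q(\OO)$, in $W^{1,q}(\OO)$ and in the norm $\|\n\cdot\|_{L^q}$ are denoted by $J^q$, $J^{1,q}$ and $J^q_0$. The boundary condition in \eqref{NS} means that, for each $t>0$, the field $u(t,\cdot)$ is continuous on $\overline\OO$ and vanishes on $\partial\OO$.

\begin{tho}[Maremonti--Shimizu]\label{main}
Let $p\in(2,\infty)$ and $u_0\in L^\infty(\OO)\cap J^p_0$. Problem \eqref{NS} has a solution $(u,\pi_u)$, defined for all $t>0$, such that for all $0<\eta<T<\infty$
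\begin{equation}\label{reg}
\begin{gathered}
u\in L^\infty((0,T)\times\OO)\cap C([0,T)\times\OO)\cap C^2((\eta,T)\times\OO),\\
u_t,\ \n\pi_u\in C((\eta,T)\times\OO),
\end{gathered}
\end{equation}
and, after a function of $t$ has been subtracted from the pressure,
\begin{equation}\label{pr}
|\pi_u(t,x)|\le P(t)|x|^\mu\quad\text{for all }t>0,\ x\in\OO,
\end{equation}
where $\mu\in(0,1)$, the function $P$ is continuous on $(0,\infty)$, and $P\in L^s(0,T)$ for some $s>1$. The solution with these properties is unique, up to a function of $t$ in the pressure.
\end{tho}

The proof gives $\mu=1-\frac2p$ and every $s\in(1,2)$. It also shows that $u$ and $\pi_u$ are $C^\infty$ on $(0,\infty)\times\overline\OO$, and that $u(t)\to u_0$ uniformly as $t\to0$. As in \cite[Section 7.2]{MS}, uniqueness is proved among all bounded regular solutions whose pressure satisfies the weaker condition \eqref{pr2} below.

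\begin{rem}
In \cite{MS} the solution is the sum of the Stokes flow of $u_0$, of about $\log_2p$ correctors, and of a field of finite energy. The Stokes flow is estimated through the Green function. Each corrector solves a linearized problem whose coefficients are the preceding terms, and halves the integrability exponent of the force.

We write instead $u=a+w$, where $a$ is a mollification of $u_0$ and does not depend on time. Then $w(0)\in J^{1,p}$, and the local existence of $w$ is standard. To continue $w$, we let $V$ solve the linear problem
\[
V_t+b\cdot\n V+\n\pi_V=\Delta V,\qquad \n\cdot V=0,\qquad b:=a+w\,\mathbf 1_{\{|w|\le1\}},
\]
with the same initial and boundary values as $u$. Since $b$ is bounded by construction, $V$ cannot blow up. The equation for $u-V$ has the force $(b-u)\cdot\n V$. It vanishes outside the set $\{|w|>1\}$, which has finite measure, and its $L^2$-norm grows at most linearly with the $W^{1,2}$-norm of $u-V$. The usual two-dimensional energy estimates therefore apply to $u-V$.

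The only linear problem to be solved is thus the Stokes problem with a bounded first order term, and a contraction argument suffices for it. The same problem serves as the adjoint in the proof of uniqueness. Apart from Sobolev inequalities, we quote only the classical theory of the Stokes operator in $L^q$, $1<q<\infty$ (Proposition \ref{stokes}), and the local theory of semilinear parabolic equations (Proposition \ref{henry}). No result of \cite{MS} is used.
\end{rem}

\begin{rem}
Cutting a field at a fixed height to isolate a part of finite energy is an idea of Calder\'on \cite{Ca}, who applied it to the initial datum. Gallagher and Planchon \cite{GP} used a splitting of the datum to obtain global solutions of infinite energy in $\R^2$. Here the cut is made in the drift, at every time. Energy estimates for the difference between $u$ and a linear flow are the basis of \cite{Ab,MSe,MS}, and the two estimates we use are the classical ones, see \cite{La}. For uniqueness we follow the scheme of \cite{MS}, namely duality in the manner of Foias \cite{Fo} with an adjoint solution in $L^r$, $r$ close to $1$. We change two points: the adjoint contains no derivative of the solutions, and the weighted energy estimate is replaced by inequality \eqref{mean}. Related uniqueness theorems are found in \cite{So,Ma,MMP}.
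\end{rem}

\section{Notation and preliminaries}
The norms of $L^q(\OO)$ and $W^{j,q}(\OO)$ are written $\|\cdot\|_q$ and $\|\cdot\|_{j,q}$, and $(f,g):=\int_\OO f\cdot g\,dx$. The exponent $p\in(2,\infty)$ is fixed, and $m\in(2,\infty)$ is defined by $\frac1m+\frac1p=\frac12$. We use the embeddings $W^{1,p}\subset L^\infty$ and $W^{1,2}\subset L^m$, the interpolation inequalities
\begin{equation}\label{GN}
\|f\|_p\le c\|f\|_2^{\frac2p}\|f\|_{1,2}^{1-\frac2p},\qquad \|f\|_\infty\le c\|f\|_2^{\frac12}\|f\|_{2,2}^{\frac12},
\end{equation}
and Morrey's inequality
\begin{equation}\label{Mo}
|f(x)-f(y)|\le c\|\n f\|_p\,|x-y|^{1-\frac2p},\qquad x,y\in\overline\OO.
\end{equation}
By \eqref{Mo}, a sequence in $\mathscr C_0$ which is Cauchy in $J^p_0$ converges locally uniformly on $\overline\OO$. In this way the elements of $J^p_0$ are continuous solenoidal fields vanishing on $\partial\OO$. We also use Sobolev's inequality: if $\n f\in L^r(\OO)$ and $1<r<2$, there is a constant $f_0$ such that
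\begin{equation}\label{Sob}
\|f-f_0\|_{\frac{2r}{2-r}}\le c\|\n f\|_r .
\end{equation}
See \cite[Chapter II]{Ga} for these inequalities.

Fix $k\in C_0^\infty(\OO\cap\{|x|<1\})$ with $k\ge0$ and $\int k=1$. For $f$ defined on $\OO$, let $\tilde f$ be its extension by zero, and set $Kf:=k*\tilde f$. Since the support of $k$ lies in $\OO$, the smooth function $Kf$ vanishes in a strip along $\partial\OO$.

\begin{lemma}\label{moll}
Let $q=p$ and $f\in J^p_0$, or let $q=1$ and $f\in W^{1,1}(\OO)$. Then, for all $j\ge1$,
\[
\|f-Kf\|_q+\|\n^jKf\|_q\le c_j\|\n f\|_q .
\]
\end{lemma}
\begin{proof}
In the first case $\n\tilde f\in L^p(\R^2)$, with norm $\|\n f\|_p$. In the second case $\n\tilde f$ is a measure of total variation at most $\|\n f\|_1+\int_\R|f(x_1,0)|\,dx_1\le2\|\n f\|_1$. In both cases $\|\tilde f-\tilde f(\cdot-y)\|_q\le2|y|\,\|\n f\|_q$, and integration against $k(y)$ bounds $f-Kf$. Young's inequality bounds $\n^jKf=\n^{j-1}k*\n\tilde f$.
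\end{proof}

\begin{lemma}\label{data}
Let $u_0\in L^\infty(\OO)\cap J^p_0$. The field $a:=Ku_0$ is smooth and solenoidal, it vanishes near $\partial\OO$, and
\[
a\in W^{j,\infty}(\OO),\quad \n a\in W^{j,p}(\OO)\quad\text{for all }j\ge0,\qquad w_0:=u_0-a\in J^{1,p}.
\]
\end{lemma}
\begin{proof}
The field $\tilde u_0$ is bounded and solenoidal in $\R^2$. Together with Lemma \ref{moll}, this gives the properties of $a$. If $\varphi_n\in\mathscr C_0$ converges to $u_0$ in $J^p_0$, then $\varphi_n-K\varphi_n$ belongs to $\mathscr C_0$, and it converges to $w_0$ in $W^{1,p}$ by Lemma \ref{moll} applied to $u_0-\varphi_n$.
\end{proof}

\section{The Stokes problem}
We need only the theory for integrable data.

\begin{prop}\label{stokes}
Let $1<q<\infty$ and $0<T<\infty$.
\begin{itemize}
\item[i.] The Helmholtz projection $\PP:L^q(\OO)\to J^q$ is bounded, and $f-\PP f$ is a gradient. If $A:=-\PP\Delta$, with domain $W^{2,q}\cap J^{1,q}$, then $-A$ generates a bounded analytic $C_0$-semigroup $S(t)$ on $J^q$. The operators $\PP$ and $S(t)$ for different exponents agree on the intersection of their domains.
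\item[ii.] The domain of $(1+A)^{1/2}$ is $J^{1,q}$, with equivalent norms. For $q=2$ the operator $A$ is self-adjoint and $\|A^{1/2}v\|_2=\|\n v\|_2$.
\item[iii.] The operator $(1+A)^{-1}\PP$ is bounded from $W^{j,q}$ to $W^{j+2,q}$ for all $j\ge0$.
\item[iv.] If $f\in L^q((0,T)\times\OO)$, then
\[
\DD f(t):=\int_0^tS(t-\tau)\PP f(\tau)\,d\tau
\]
belongs to $W^{1,q}(0,T;J^q)\cap L^q(0,T;W^{2,q}\cap J^{1,q})$, and $(\partial_t+A)\DD f=\PP f$.
\end{itemize}
\end{prop}
For i.\ and ii.\ see \cite{BM,FS}, and also \cite[Remarks 2.6 and Appendix B]{Ab}. Item iii.\ is the regularity of the steady problem \cite[Section IV.3]{Ga}, and iv.\ is maximal regularity \cite{GS,DHP}.

By i.--iii., $S(t)$ is strongly continuous on $J^{1,q}$, and for $0<t\le T$
\begin{equation}\label{smooth}
\|S(t)\PP f\|_{j,q}\le ct^{-\frac j2}\|f\|_q\quad(j=1,2),\qquad \|S(t)v\|_{2,q}\le ct^{-\frac12}\|v\|_{1,q}\quad(v\in J^{1,q}).
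\end{equation}
In particular $\DD$ maps $L^\infty(0,T;L^q)$ into $C([0,T];J^{1,q})$. For $\lambda>0$ and a Banach space $X$ we set $[f]_{\lambda,X}:=\operatorname{ess\,sup}_{0<t<T}e^{-\lambda t}\|f(t)\|_X$.

\begin{lemma}\label{duh}
With a constant depending only on the exponents and on an upper bound for $T$,
\[
[\DD f]_{\lambda,W^{1,q}}\le c\lambda^{-\frac12}[f]_{\lambda,L^q},\qquad [\DD f]_{\lambda,W^{1,p}}\le c\lambda^{-\frac1p}[f]_{\lambda,L^2}.
\]
\end{lemma}
\begin{proof}
We have $\|S(t)\PP f\|_{1,q}\le ct^{\frac12-1}\|f\|_q$. By \eqref{GN} and \eqref{smooth} with $q=2$, we also have $\|S(t)\PP f\|_{1,p}\le ct^{\frac1p-1}\|f\|_2$. Now use $\int_0^\infty e^{-\lambda t}t^{\theta-1}dt=\Gamma(\theta)\lambda^{-\theta}$.
\end{proof}

\section{A linearized problem with bounded coefficients}
Let $B(t,x)$ be a bounded measurable function on $(0,T)\times\OO$, $T<\infty$, whose values are linear maps from $2\times2$ matrices to $\R^2$. An example is $B\n v=-b\cdot\n v$, where $b$ is bounded and not necessarily solenoidal. We consider the problem $v_t+Av=\PP(B\n v+f)$, $v(0)=v_0$, in the integral form
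\begin{equation}\label{lin}
v=S(\cdot)v_0+\DD(B\n v+f).
\end{equation}

\begin{lemma}\label{linear}
Let $1<q<\infty$, $v_0\in J^{1,q}$ and $f\in L^\infty(0,T;L^q)$. Then \eqref{lin} has exactly one solution $v\in C([0,T];J^{1,q})$. If $v_0=0$, then
\[
v_t-\Delta v+\n\sigma=B\n v+f\quad\text{with}\quad v_t,\ \n^2v,\ \n\sigma\in L^q((0,T)\times\OO).
\]
If $v_0=0$ and $f$ satisfies the hypothesis for two exponents, the two solutions coincide.
\end{lemma}
\begin{proof}
By Lemma \ref{duh}, for large $\lambda$ the right side of \eqref{lin} is a contraction of $C([0,T];J^{1,q})$ in the norm $[\cdot]_{\lambda,W^{1,q}}$. The second claim is Proposition \ref{stokes}.iv, with $\n\sigma=(I-\PP)(\Delta v+B\n v+f)$. The last claim holds because the successive approximations starting from $0$ do not depend on the exponent.
\end{proof}

\section{The perturbed Navier--Stokes problem}
Let $a$ and $w_0$ be as in Lemma \ref{data}. The substitution $u=a+w$ leads to
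\begin{equation}\label{W}
w_t+Aw=\PP N(w),\quad w(0)=w_0,\qquad N(w):=\Delta a-(a+w)\cdot\n(a+w).
\end{equation}
If $w\in W^{j,p}$, $j\ge1$, then $a+w\in W^{j-1,\infty}$ and $\n(a+w)\in W^{j-1,p}$. Hence
\begin{equation}\label{N}
N:W^{j,p}\to W^{j-1,p}\ \text{ is a continuous polynomial of degree two, for all }j\ge1.
\end{equation}
We recall the local theory of such equations from \cite[Sections 3.3 and 3.4]{He}; for the regularity in time see also \cite{HM}.

\begin{prop}\label{henry}
Let $-A$ generate a bounded analytic $C_0$-semigroup on a Banach space $X$, and let $Y$ be the domain of $(1+A)^{1/2}$. Let $G:Y\to X$ be a continuous polynomial and $w_0\in Y$. Then there are $T^*\in(0,\infty]$ and $w\in C([0,T^*);Y)\cap C^\infty((0,T^*);Y)$ such that $w(0)=w_0$, and $w(t)\in D(A)$ and $w_t+Aw=G(w)$ for $0<t<T^*$. This function satisfies Duhamel's formula. If $T^*<\infty$, it is unbounded in $Y$.
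\end{prop}

The next theorem is the main step.

\begin{tho}\label{global}
Problem \eqref{W} has a solution $w\in C([0,\infty);J^{1,p})\cap C^\infty((0,\infty);J^{1,p})$, and $w=S(\cdot)w_0+\DD N(w)$.
\end{tho}
\begin{proof}
Apply Proposition \ref{henry} with $X=J^p$, $Y=J^{1,p}$ and $G=\PP N$. We suppose that $T^*<\infty$ and show that $\|w(t)\|_{1,p}$ is bounded, which is a contradiction. The constants $C$ below do not depend on $t\in[0,T^*)$.

\medskip\noindent{\it 1) Truncation of the drift.} Set
\[
u:=a+w,\qquad w^\sharp:=w\,\mathbf 1_{\{|w|>1\}},\qquad b:=u-w^\sharp .
\]
Then $|b|\le\|a\|_\infty+1$ on all of $(0,T^*)\times\OO$. By Lemma \ref{linear}, the equation
\[
v=S(\cdot)w_0+\DD\big(\Delta a-b\cdot\n(a+v)\big)
\]
has a solution $v\in C([0,T^*];J^{1,p})$, on the closed interval. With $V:=a+v$ we therefore have
\begin{equation}\label{V}
\|v\|_{1,p}+\|V\|_\infty+\|\n V\|_p\le C .
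\end{equation}
It remains to bound $z:=w-v=u-V\in C([0,T^*);J^{1,p})$. Since $u\cdot\n u-b\cdot\n V=u\cdot\n z+w^\sharp\cdot\n V$, this field satisfies
\begin{equation}\label{Z}
z=-\DD(u\cdot\n z+g),\qquad g:=w^\sharp\cdot\n V .
\end{equation}

\medskip\noindent{\it 2) The force belongs to $L^2$.} For $f\in W^{1,p}$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\|f\,\mathbf 1_{\{|f|>1/2\}}\|_m\le\|f\|_\infty\,(2\|f\|_p)^{\frac pm}.
\end{equation}
Let $T<T^*$. On $[0,T]$ the field $w$ is bounded in $W^{1,p}$. Thus $u$ is bounded there and, by \eqref{cheb}, $w^\sharp$ is bounded in $L^m\cap L^\infty$. It follows that $g\in L^\infty(0,T;L^2\cap L^p)$. We regard \eqref{Z} as a linear equation for $z$ and apply Lemma \ref{linear} with the exponents $p$ and $2$. For every $T<T^*$ we obtain
\begin{equation}\label{Z2}
\begin{gathered}
z\in C([0,T];J^{1,2}),\qquad z_t,\ \n^2z\in L^2((0,T)\times\OO),\\
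z_t+Az=-\PP(u\cdot\n z+g),\qquad z(0)=0 .
\end{gathered}
\end{equation}

We also need a bound for $g$ which holds up to $T^*$. At a point where $|w|>1$, either $|v|\le|z|$ and so $|w|\le2|z|$, or $|v|>|z|$ and so $1<|w|\le2|v|$. Hence
\[
|w^\sharp|\le2|z|+2|v|\,\mathbf 1_{\{|v|>1/2\}} .
\]
By \eqref{V} and \eqref{cheb}, this yields
\begin{equation}\label{g}
\|g\|_2\le\|w^\sharp\|_m\|\n V\|_p\le C(1+\|z\|_m)\le C(1+\|z\|_2+\|\n z\|_2).
\end{equation}

\medskip\noindent{\it 3) Energy estimates.} The regularity in \eqref{Z2} allows us to multiply the equation by $z$ and by $Az$. Since $u(t)$ is bounded and solenoidal and $z(t)\in J^{1,2}$, we have $(u\cdot\n z,z)=0$. So \eqref{g} gives
\[
\tfrac12\tfrac d{dt}\|z\|_2^2+\|\n z\|_2^2\le\|g\|_2\|z\|_2\le\tfrac12\|\n z\|_2^2+C(1+\|z\|_2^2).
\]
Set $y:=1+\|\n z\|_2^2$. By Gronwall's lemma,
\begin{equation}\label{E}
\|z\|_2\le C,\qquad\int_0^{T^*}y\,dt\le C .
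\end{equation}
Now \eqref{GN}, \eqref{V} and Proposition \ref{stokes}.iii give $\|u\|_\infty\le\|V\|_\infty+\|z\|_\infty\le C(1+\|Az\|_2)^{1/2}$, while \eqref{g} gives $\|g\|_2\le Cy^{1/2}$. Therefore
\begin{align*}
\tfrac12y'+\|Az\|_2^2&\le\big(\|u\|_\infty\|\n z\|_2+\|g\|_2\big)\|Az\|_2\\
&\le Cy^{\frac12}(1+\|Az\|_2)^{\frac32}\le\|Az\|_2^2+Cy^2 .
\end{align*}
Thus $(\log y)'\le Cy$ with $y(0)=1$, and \eqref{E} implies $\|z\|_{1,2}\le C$.

\medskip\noindent{\it 4) The bound in $W^{1,p}$.} By the last estimate, \eqref{V} and \eqref{g},
\[
\|u\cdot\n z+g\|_2\le\|V\|_\infty\|\n z\|_2+\|z\|_m\|\n z\|_p+\|g\|_2\le C(1+\|z\|_{1,p}).
\]
On an interval $(0,T)$ with $T<T^*$, the quantity $[z]_{\lambda,W^{1,p}}$ is finite. From \eqref{Z} and Lemma \ref{duh} we get
\[
[z]_{\lambda,W^{1,p}}\le C\lambda^{-\frac1p}\big(1+[z]_{\lambda,W^{1,p}}\big),
\]
with $C$ independent of $T$ and $\lambda$. Choose $\lambda$ so that $C\lambda^{-1/p}\le\frac12$. Then $\|z(t)\|_{1,p}\le e^{\lambda T^*}$ for all $t<T^*$. Together with \eqref{V}, this bounds $w=v+z$ in $J^{1,p}$.
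\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{Existence}
Let $w$ be given by Theorem \ref{global}, and set $u:=a+w$. This field is solenoidal and vanishes on $\partial\OO$. Since $W^{1,p}\subset L^\infty\cap C(\overline\OO)$, it is bounded and continuous on $[0,T]\times\overline\OO$ for every $T$, and $\|u(t)-u_0\|_\infty\to0$ as $t\to0$. For $t>0$,
\[
w=(1+A)^{-1}\PP\big(N(w)+w-w_t\big).
\]
By \eqref{N} and Proposition \ref{stokes}.iii, $w\in C^\infty((0,\infty);W^{j,p})$ implies $w\in C^\infty((0,\infty);W^{j+1,p})$. The former holds for $j=1$, hence for all $j$.

By \eqref{W},
\[
\Delta u-u\cdot\n u-u_t=(I-\PP)\big(\Delta w+N(w)\big).
\]
The right side is a gradient $\n\pi_u$, and we normalize $\pi_u(t,0)=0$. The left side belongs to $C^\infty((0,\infty);W^{j,p})$ for all $j$. So $(u,\pi_u)$ is a solution of \eqref{NS} of class $C^\infty$ on $(0,\infty)\times\overline\OO$, and all derivatives of $u$ and $\n\pi_u$ are bounded on $[\eta,T]\times\overline\OO$. This proves \eqref{reg}.

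Inequality \eqref{Mo} gives \eqref{pr} with $\mu=1-\frac2p$ and $P(t):=c\|\n\pi_u(t)\|_p$, which is continuous for $t>0$. Finally, $N(w)\in C([0,T];L^p)$, so \eqref{smooth} gives
\[
P(t)\le C\big(1+\|w(t)\|_{2,p}\big)\le C\big(t^{-\frac12}+\|\DD N(w)(t)\|_{2,p}\big),\qquad0<t\le T .
\]
The last term belongs to $L^p(0,T)$ by Proposition \ref{stokes}.iv. Hence $P\in L^s(0,T)$ for all $s\in(1,2)$.

\subsection{Uniqueness}
Let $(u,\pi_u)$ and $(\bar u,\pi_{\bar u})$ be two solutions of \eqref{NS} on $(0,T)$, with the same datum and with the properties \eqref{reg}. In place of \eqref{pr} we assume only that each pressure satisfies
\begin{equation}\label{pr2}
|\pi(t,x)-c(t)|\le J(t)(1+|x|)^\mu\quad\text{for some }c(t),\ \mu\in(0,1),\ J\in L^1_{\rm loc}[0,T).
\end{equation}
It is enough to prove $u=\bar u$ on every shorter interval. We may therefore suppose that the hypotheses hold up to $t=T$, with $J\in L^1(0,T)$.

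Set $W:=u-\bar u$ and $\pi:=\pi_u-\pi_{\bar u}$, normalized to vanish at the point $x=(0,1)$. Then $\pi$ is continuous in $(0,T)\times\OO$, and $|\pi|\le J(t)(1+|x|)^\mu$ with a new $J\in L^1(0,T)$ and the larger of the two exponents. We have
\[
W_t-\Delta W+\n\pi+u\cdot\n W+W\cdot\n\bar u=0,\qquad W(0)=0 .
\]
With summation over $i$, define
\[
L\Phi:=\Phi_t+\Delta\Phi+B\n\Phi,\qquad (B\n\Phi)_j:=u_i\,\partial_i\Phi_j+\bar u_i\,\partial_j\Phi_i .
\]
The coefficient $B$ is bounded. Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. In this subsection $C$ may depend on $T$ and on the two solutions.

\begin{lemma}\label{weak}
Let $\Phi\in C([0,T];W^{1,1}_0(\OO))$ have bounded support, and let $\Phi_t,\n^2\Phi\in L^1((0,T)\times\OO)$. Then, for $0\le t\le T$,
\begin{equation}\label{id}
(W(t),\Phi(t))=\int_0^t\big[(W,L\Phi)+(\pi,\n\cdot\Phi)\big]\,d\tau .
\end{equation}
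Moreover, if $R\ge1$ and $\Psi\in W^{1,1}(\OO)$ vanishes for $|x|\ge2R$, then
\begin{equation}\label{mean}
|(W(t),\Psi)|\le CR^\mu\|\n\Psi\|_1 ,
\end{equation}
with $C$ independent of $t$, $R$ and $\Psi$.
\end{lemma}
\begin{proof}
If $\Phi$ vanishes near $\partial\OO$, identity \eqref{id} follows by mollifying $\Phi$ and integrating by parts. In general, apply it to $(1-\chi(x_2/\delta))\Phi$ with $0<\delta<1$. Let $\Sigma$ be the intersection of the strip $\{0<x_2<2\delta\}$ with a fixed ball containing the support of $\Phi$. Integration in $x_2$ gives
\[
\|\Phi\|_{L^1(\Sigma)}\le2\delta\|\n\Phi\|_{L^1(\Sigma)}\le4\delta^2\|\n^2\Phi\|_1 .
\]
The terms in which the cutoff is differentiated are therefore bounded by a constant, independent of $\delta$, times
\[
\int_0^T\Big[\sup_\Sigma|W(\tau)|\;\|\n^2\Phi(\tau)\|_1+J(\tau)\|\n\Phi(\tau)\|_{L^1(\Sigma)}\Big]d\tau .
\]
This tends to $0$ with $\delta$ by dominated convergence, because $W(\tau)$ is continuous and vanishes on $\partial\OO$. So \eqref{id} holds.

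To prove \eqref{mean}, take $\Phi=K\Psi$ in \eqref{id}. This field does not depend on time, belongs to $C_0^\infty(\OO)$, and vanishes for $|x|\ge3R$. We get
\[
|(W(t),\Psi)|\le C\big(\|\Psi-K\Psi\|_1+\|\n^2K\Psi\|_1+R^\mu\|\n K\Psi\|_1\big),
\]
and Lemma \ref{moll} with $q=1$ gives \eqref{mean}.
\end{proof}

Now let $h\in C_0^\infty((0,T)\times\OO)$ be any vector field, and fix $r$ with $1<r<\frac2{1+\mu}$. After reversing time, Lemma \ref{linear} provides $\varphi\in C([0,T];J^{1,r})$ and $\sigma$ such that
\[
L\varphi=h+\n\sigma,\qquad\varphi(T)=0,\qquad\varphi_t,\ \n^2\varphi,\ \n\sigma\in L^r((0,T)\times\OO).
\]
For almost every $t$ we normalize $\sigma(t)$ so that \eqref{Sob} holds with $f_0=0$. Set $\chi_R(x):=\chi(|x|/R)$, with $R\ge1$ so large that $\chi_Rh=h$. Then
\[
L(\chi_R\varphi)=h+\chi_R\n\sigma+E_R,\qquad|E_R|\le CR^{-1}(|\varphi|+|\n\varphi|)\,\mathbf 1_{\{|x|<2R\}} .
\]
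Since $W$ is solenoidal and vanishes on $\partial\OO$, we have $(W,\chi_R\n\sigma)=-(W,\sigma\n\chi_R)$. Thus \eqref{id}, with $\Phi=\chi_R\varphi$ and $t=T$, reads
\begin{equation}\label{dual}
\int_0^T(W,h)\,dt=\int_0^T\big[(W,\sigma\n\chi_R)-(W,E_R)-(\pi,\varphi\cdot\n\chi_R)\big]\,dt .
\end{equation}
By H\"older's inequality on $\OO\cap\{|x|<2R\}$ and by \eqref{Sob},
\[
\|\n(\sigma\n\chi_R)\|_1\le cR^{1-\frac2r}\|\n\sigma\|_r,\qquad
\|E_R\|_1+\|\varphi\cdot\n\chi_R\|_1\le CR^{1-\frac2r}\|\varphi\|_{1,r}.
\]
We estimate the first term on the right of \eqref{dual} by \eqref{mean}, and the other two by the pointwise bounds for $W$ and $\pi$. The result is
\[
\Big|\int_0^T(W,h)\,dt\Big|\le CR^{\mu+1-\frac2r}\int_0^T\big[\|\n\sigma\|_r+(1+J)\|\varphi\|_{1,r}\big]\,dt .
\]
The last integral is finite, and $\mu+1-\frac2r<0$. Letting $R\to\infty$, we find $\int_0^T(W,h)\,dt=0$ for every $h$. Hence $u=\bar u$, and the equation gives $\n\pi_u=\n\pi_{\bar u}$. This completes the proof of Theorem \ref{main}.\qed

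\begin{thebibliography}{99}\small
\bibitem{Ab} K. Abe, Global well-posedness of the two-dimensional exterior Navier--Stokes equations for non-decaying data, {\it Arch. Ration. Mech. Anal.} 227 (2018), 69--104; arXiv:1608.06424.
\bibitem{BM} W. Borchers and T. Miyakawa, $L^2$ decay for the Navier--Stokes flow in halfspaces, {\it Math. Ann.} 282 (1988), 139--155.
\bibitem{Ca} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, {\it Trans. Amer. Math. Soc.} 318 (1990), 179--200.
\bibitem{DG} A.-L. Dalibard and Th. Gallay, Viscous evolution of a point vortex in a half-plane, arXiv:2603.21796.
\bibitem{DHP} W. Desch, M. Hieber and J. Pr\"uss, $L^p$-theory of the Stokes equation in a half space, {\it J. Evol. Equ.} 1 (2001), 115--142.
\bibitem{FS} R. Farwig and H. Sohr, Generalized resolvent estimates for the Stokes system in bounded and unbounded domains, {\it J. Math. Soc. Japan} 46 (1994), 607--643.
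\bibitem{Fo} C. Foias, Une remarque sur l'unicit\'e des solutions des \'equations de Navier--Stokes en dimension $n$, {\it Bull. Soc. Math. France} 89 (1961), 1--8.
\bibitem{Ga} G. P. Galdi, {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{GP} I. Gallagher and F. Planchon, On global infinite energy solutions to the Navier--Stokes equations in two dimensions, {\it Arch. Ration. Mech. Anal.} 161 (2002), 307--337.
\bibitem{GMS} Y. Giga, S. Matsui and O. Sawada, Global existence of two-dimensional Navier--Stokes flow with nondecaying initial velocity, {\it J. Math. Fluid Mech.} 3 (2001), 302--315.
\bibitem{GS} Y. Giga and H. Sohr, Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains, {\it J. Funct. Anal.} 102 (1991), 72--94.
\bibitem{HM} T. L. Hayden and F. J. Massey III, Nonlinear holomorphic semigroups, {\it Pacific J. Math.} 57 (1975), no.~2.
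\bibitem{He} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{La} O. A. Ladyzhenskaya, {\it The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.
\bibitem{MMP} Y. Maekawa, H. Miura and C. Prange, Estimates for the Navier--Stokes equations in the half-space for nonlocalized data, {\it Anal. PDE} 13 (2020), 945--1010.
\bibitem{Ma} P. Maremonti, Stokes and Navier--Stokes problems in the half-space: existence and uniqueness of solutions non converging to a limit at infinity, {\it Zap. Nauchn. Sem. POMI} 362 (2008), 176--240.
\bibitem{MSe} P. Maremonti and S. Shimizu, Global existence of solutions to 2-D Navier--Stokes flow with non-decaying initial data in exterior domains, {\it J. Math. Fluid Mech.} 20 (2018), 899--927.
\bibitem{MS} P. Maremonti and S. Shimizu, Global existence of solutions to 2-D Navier--Stokes flow with non-decaying initial data in half-plane, {\it J. Differential Equations} 265 (2018); arXiv:1801.08411.
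\bibitem{So} V. A. Solonnikov, On nonstationary Stokes problem and Navier--Stokes problem in a half-space with initial data nondecreasing at infinity, {\it J. Math. Sci.} 114 (2003), 1726--1740.
\bibitem{TWW} Z. Tan, Y. Wang and Y. Wu, Global well-posedness for the no-slip Navier--Stokes equations in a half-plane with measure-valued initial vorticity, arXiv:2612.40261.
\end{thebibliography}
\end{document}
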